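# A short proof of the Palais-Smale condition for the Seiberg-Witten functional

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The solutions of the Seiberg-Witten equations [W] on a closed four-manifold are the zeros of a gauge invariant integral $SW(A,\phi)$, which depends on a connection $A$ and a spinor $\phi$. Jost, Peng and Wang [JPW] proved that this functional satisfies the Palais-Smale condition modulo gauge transformations. The difficulty is that the embedding $L^{1,2}\subset L^4$ is not compact in dimension four, while both the potential and the coupling between $A$ and $\phi$ are quartic.

After gauge fixing, a Palais-Smale sequence $(A_n,\phi_n)$ has a weak limit $(A,\phi)$. To obtain strong convergence of the connections, one has to show that
$$\int_X\langle\nabla_{A_n}\phi_n,\,(A_n-A)\phi_n\rangle\to0, \tag{0.1}$$
although at first sight both factors converge only weakly in $L^2$. The proof in [JPW] shows that the limit is a weak solution, bounds its spinor in $L^\infty$ by a method of Taubes [T], and proves that it is smooth. A truncation estimate on the sets where $|\phi_n|$ is large then gives (0.1). The convergence of the spinors comes last.

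We show here that all these intermediate results can be dropped. The idea is to begin with the spinor equation, and to measure $\phi_n-\phi$ with the varying connection $A_n$ instead of a fixed one. The critical terms then form two squares. This gives strong convergence of $\nabla_{A_n}\phi_n$ before it is known for $A_n$ or $\phi_n$, and (0.1) becomes the pairing of a strongly convergent sequence with a weakly null one. After gauge fixing, the proof consists of one elementary lemma and one test of each Euler-Lagrange equation. It uses no regularity theorem for critical points, no $L^\infty$ bound and no truncation. That the limit is critical follows at the end by continuity.

An account of the theorem is given by Marcolli [M]. Doria [D] adapted the proof of [JPW] to manifolds with boundary, again treating the connections first, and assuming a uniform $L^\infty$ bound on the spinors. Ai, Jiang and Jost [AJJ] proved regularity for a generalized functional, and Palais-Smale compactness when its structure group is abelian. For abelian Higgs energies there are related results of Nagy [N] on surfaces, and of Pigati and Stern [PS, Proposition 7.6] for a modified potential.

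The individual tools below are known. The gauge fixing is the usual one, as in [JPW, Lemma 2.5], and Lemma 3.1 is standard; we prove both. The test directions $A_n-A$ and $\phi_n-\phi$, and the use of the sign of the quartic term, appear in [JPW]. Recovering the convergence of $\phi_n$ from that of $\nabla_{A_n}\phi_n$ and $A_n$ is familiar from the compactness theorem for monopoles in [KM, Section 5]. The gauge invariant norm on $dSW$ is of the kind used in [PPS, Section 5]. Our contribution is the observation that Step 2 of Section 4 requires only weak convergence of the connections, so that it can come first.

## 1. The Seiberg-Witten functional

Let $X$ be a closed, oriented Riemannian 4-manifold with scalar curvature $s$. We may assume that $X$ is connected. Fix a $Spin^c$-structure, with positive spinor bundle $W^+$ and determinant line bundle $L$ (see [LM]). A unitary connection $A$ on $L$ and the Levi-Civita connection induce a connection $\nabla_A$ on $W^+$. We write $F_A^+$ for the self-dual part of the curvature of $A$.

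**Definition 1.1.** For a section $\phi$ of $W^+$, put
$$SW(A,\phi)=\int_X\Big(|\nabla_A\phi|^2+|F_A^+|^2+\frac s4|\phi|^2+\frac18|\phi|^4\Big)\,dvol. \tag{1.1}$$

This is the form [JPW, (1.5)] of the functional, which the Weitzenböck formula produces from the squared $L^2$ norm of the Seiberg-Witten equations.

Fix a smooth unitary connection $A_0$ and let $\nabla=\nabla_{A_0}$. We write $A=A_0+2a$, with $a$ an imaginary valued 1-form, and use $(a,\phi)$ as coordinates. Then
$$\nabla_A\phi=\nabla\phi+a\phi,\qquad F_A^+=F_{A_0}^++2d^+a, \tag{1.2}$$
where $a\phi=a\otimes\phi$ and $d^\pm a=(da)^\pm$. The factor 2 is suppressed in [JPW], and its value has no effect on the argument.

Let $(\cdot,\cdot)$ denote the real $L^2$ inner product. Varying $\phi$ by $\eta$ and $a$ by $\theta$ gives
$$\tfrac12\,dSW(A,\phi)(0,\eta)=(\nabla_A\phi,\nabla_A\eta)+\tfrac14\big((s+|\phi|^2)\phi,\eta\big), \tag{1.3}$$
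$$\tfrac12\,dSW(A,\phi)(\theta,0)=2(F_A^+,d^+\theta)+(\nabla_A\phi,\theta\phi). \tag{1.4}$$

## 2. The set-up

The Sobolev spaces $L^{k,2}$ are defined using $\nabla$ and the Levi-Civita connection. We write $\|\cdot\|_{k,2}$ for their norms and $\|\cdot\|_p$ for the $L^p$ norm. The symbols $\to$ and $\rightharpoonup$ denote strong and weak convergence, and $c$ denotes various constants. We use two classical facts.

*Sobolev and Rellich theorems* [Au, Chapter 2]. The embedding $L^{1,2}\subset L^4$ is continuous, and the embedding $L^{1,2}\subset L^2$ is compact.

*Hodge theory* ([Wa, Chapter 6], [LM, Chapter III]). Every imaginary 1-form $a\in L^{1,2}$ is the sum of a coclosed form and a form $i\,d\zeta$ with $\zeta\in L^{2,2}(X,\mathbb R)$. If $H$ is the $L^2$ projection onto the harmonic forms, then
$$\|a\|_{1,2}\le c\,(\|da\|_2+\|d^*a\|_2+\|Ha\|_2).$$
The imaginary harmonic 1-forms make up a finite dimensional space, in which those with periods in $2\pi i\mathbb Z$ form a lattice of full rank.

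By Stokes' theorem and approximation, $\int_X da\wedge da=0$, that is, $\|d^+a\|_2=\|d^-a\|_2$. Hence
$$\|a\|_{1,2}\le c\,(\|d^+a\|_2+\|Ha\|_2)\qquad\text{if } d^*a=0. \tag{2.1}$$

Let $\mathcal A^{1,2}$ be the space of connections $A_0+2a$ with $a\in L^{1,2}$. By the Sobolev and Hölder inequalities, $SW$ is a continuous polynomial on $\mathcal A^{1,2}\times L^{1,2}(W^+)$, and so it is smooth.

As in [JPW], the gauge group $\mathcal G$ consists of the maps $g=he^{i\zeta}$, where $\zeta\in L^{2,2}(X,\mathbb R)$ and $h:X\to S^1$ is smooth with $h^{-1}dh$ harmonic. It acts by
$$(a,\phi)\mapsto(a+g^{-1}dg,\;g^{-1}\phi).$$
Since $|g|=1$ and $g^{-1}dg\in L^{1,2}\subset L^4$, each $g$ acts as a continuous affine bijection. We have $F_{g(A)}=F_A$ and $\nabla_{g(A)}(g^{-1}\eta)=g^{-1}\nabla_A\eta$, so $SW$ is invariant.

We measure tangent vectors at $(A,\phi)$, and the differential there, by
$$\|(\theta,\eta)\|_A^2=\|\theta\|_{1,2}^2+\|\nabla_A\eta\|_2^2+\|\eta\|_2^2,$$
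$$\|dSW(A,\phi)\|_{-1,2}=\sup_{\|(\theta,\eta)\|_A\le1}|dSW(A,\phi)(\theta,\eta)|. \tag{2.2}$$
The linear part $(\theta,\eta)\mapsto(\theta,g^{-1}\eta)$ of the action is an isometry from $\|\cdot\|_A$ to $\|\cdot\|_{g(A)}$. Thus (2.2) is gauge invariant too. Remark 4.1 explains why this is the meaning that the $L^{-1,2}$ norm must have in the theorem of [JPW].

**Lemma 2.1.** *If $SW(A,\phi)\le C$, then there is $g\in\mathcal G$ such that $g(A,\phi)=(A_0+2a',\phi')$ satisfies*
$$d^*a'=0,\qquad \|a'\|_{1,2}+\|\phi'\|_{1,2}\le c,$$
*where $c$ depends only on $C$ and the fixed geometric data.*

*Proof.* We have $\frac s4|\phi|^2+\frac18|\phi|^4\ge\frac1{16}|\phi|^4-\frac14s^2$. Therefore $\|\nabla_A\phi\|_2$, $\|F_A^+\|_2$ and $\|\phi\|_4$ are bounded.

Choose $\zeta$ such that $a-i\,d\zeta$ is coclosed, and choose a point $\omega$ of the above lattice with $\|Ha-\omega\|_2\le c$. For a base point $x_0$, the map $h(x)=\exp\int_{x_0}^x\omega$ is well defined and $h^{-1}dh=\omega$. With $g=h^{-1}e^{-i\zeta}$ we get $a'=a-i\,d\zeta-\omega$, so
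$$d^*a'=0,\qquad Ha'=Ha-\omega,\qquad 2d^+a'=F_A^+-F_{A_0}^+.$$
Now (2.1) bounds $\|a'\|_{1,2}$. Finally, $|\phi'|=|\phi|$ and $\|\nabla\phi'\|_2\le\|\nabla_A\phi\|_2+\|a'\|_4\|\phi\|_4$. ∎

## 3. Products of weakly convergent sequences

In the following lemma, $uv$ denotes a pointwise bilinear product of sections with $|uv|\le|u||v|$, such as the tensor product in either order or the inner product.

**Lemma 3.1.** *Let $u_n\rightharpoonup0$ in $L^{1,2}$.*

(a) *If $v_n$ is bounded in $L^4$, then $u_nv_n\rightharpoonup0$ in $L^2$.*

(b) *If $v\in L^4$ is fixed, then $u_nv\to0$ in $L^2$.*

*Proof.* (a) By Rellich's theorem, $\|u_nv_n\|_1\le\|u_n\|_2\|v_n\|_2\to0$. So $(u_nv_n,w)\to0$ for every bounded $w$. Such $w$ are dense in $L^2$, and $\|u_nv_n\|_2\le\|u_n\|_4\|v_n\|_4\le c$.

(b) Part (a) with $v_n=u_n$ gives $|u_n|^2\rightharpoonup0$ in $L^2$. Since $|v|^2\in L^2$, we get $\int_X|u_n|^2|v|^2\to0$. ∎

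## 4. The compactness theorem

**Main Theorem** (Jost, Peng and Wang). *Let $(A_n,\phi_n)\in\mathcal A^{1,2}\times L^{1,2}(W^+)$ be a sequence with*

(i) $\|dSW(A_n,\phi_n)\|_{-1,2}\to0$,

(ii) $SW(A_n,\phi_n)\le C$.

*Then, along a subsequence and for suitable $g_n\in\mathcal G$, the pairs $g_n(A_n,\phi_n)$ converge strongly in $\mathcal A^{1,2}\times L^{1,2}(W^+)$. The limit $(A,\phi)$ is a critical point of $SW$, and $SW(A,\phi)=\lim SW(A_n,\phi_n)$ along this subsequence.*

*Proof.* We shall use repeatedly that $(f_n,w_n)\to0$ if $f_n$ converges strongly and $w_n\rightharpoonup0$ in $L^2$.

**Step 1.** *The weak limit.*

Both hypotheses are gauge invariant. By Lemma 2.1, after changing gauge and passing to a subsequence, we may assume that $A_n=A_0+2a_n$ with $d^*a_n=0$, and that for some $(a,\phi)$
$$\theta_n:=a_n-a\rightharpoonup0,\qquad\eta_n:=\phi_n-\phi\rightharpoonup0\qquad\text{in }L^{1,2}.$$
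Then $d^*\theta_n=0$, and $\theta_n,\eta_n\to0$ in $L^2$. Put $A=A_0+2a$. Parts (b) and (a) of Lemma 3.1 give, respectively,
$$\nabla_{A_n}\phi=\nabla_A\phi+\theta_n\phi\to\nabla_A\phi,\qquad
\nabla_{A_n}\eta_n=\nabla\eta_n+a_n\eta_n\rightharpoonup0\qquad\text{in }L^2. \tag{4.1}$$
In particular, $(0,\eta_n)$ and $(\theta_n,0)$ are bounded in the norms $\|\cdot\|_{A_n}$. By (i), the values of $dSW(A_n,\phi_n)$ on these vectors tend to zero.

**Step 2.** *$\nabla_{A_n}\phi_n\to\nabla_A\phi$ in $L^2$.*

Apply (1.3) at $(A_n,\phi_n)$ with $\eta=\eta_n$, and use $\phi_n=\eta_n+\phi$:
$$\begin{aligned}
o(1)={}&\|\nabla_{A_n}\eta_n\|_2^2+\tfrac14\int_X|\phi_n|^2|\eta_n|^2\\
&+(\nabla_{A_n}\phi,\nabla_{A_n}\eta_n)+\tfrac14(|\phi_n|^2\phi,\eta_n)+\tfrac14(s\phi_n,\eta_n).
\end{aligned} \tag{4.2}$$
The three terms in the second line tend to zero. For the first, this follows from (4.1). The second is bounded by $\|\phi_n\|_4^2\,\|\phi\otimes\eta_n\|_2$, which tends to zero by Lemma 3.1(b). The third is bounded by $c\|\eta_n\|_2$.

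The two remaining terms are nonnegative, so each tends to zero. Together with (4.1), this gives
$$\nabla_{A_n}\eta_n\to0,\qquad\nabla_{A_n}\phi_n=\nabla_{A_n}\eta_n+\nabla_{A_n}\phi\to\nabla_A\phi\qquad\text{in }L^2. \tag{4.3}$$

**Step 3.** *$A_n\to A$ in $\mathcal A^{1,2}$.*

Apply (1.4) at $(A_n,\phi_n)$ with $\theta=\theta_n$, and use $F_{A_n}^+=2d^+\theta_n+F_A^+$:
$$o(1)=4\|d^+\theta_n\|_2^2+2(F_A^+,d^+\theta_n)+(\nabla_{A_n}\phi_n,\theta_n\phi_n). \tag{4.4}$$
The middle term tends to zero because $d^+\theta_n\rightharpoonup0$ in $L^2$. The last term tends to zero because $\nabla_{A_n}\phi_n$ converges strongly by (4.3), while $\theta_n\phi_n\rightharpoonup0$ by Lemma 3.1(a). Hence $d^+\theta_n\to0$ in $L^2$. Since $\|H\theta_n\|_2\le\|\theta_n\|_2\to0$, the estimate (2.1) gives $\|\theta_n\|_{1,2}\to0$.

**Step 4.** *$\phi_n\to\phi$ in $L^{1,2}(W^+)$.*

By (4.3), Step 3 and Lemma 3.1(b),
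$$\|\nabla\eta_n\|_2\le\|\nabla_{A_n}\eta_n\|_2+\|\theta_n\|_4\|\eta_n\|_4+\|a\eta_n\|_2\to0.$$

Thus $(A_n,\phi_n)\to(A,\phi)$ strongly, and $SW(A_n,\phi_n)\to SW(A,\phi)$ by continuity. For fixed $(\theta,\eta)$ the norms $\|(\theta,\eta)\|_{A_n}$ are bounded. So (i) and the continuity of $dSW$ give
$$dSW(A,\phi)(\theta,\eta)=\lim_{n\to\infty}dSW(A_n,\phi_n)(\theta,\eta)=0.\qquad∎$$

**Remark 4.1** (the norm in hypothesis (i)). In [JPW], hypothesis (i) is written as strong convergence in $\mathcal A^{-1,2}\times L^{-1,2}(W^+)$, and it is applied to the sequence after gauge fixing. This is exactly our hypothesis. Indeed, Kato's inequality $|d|\eta||\le|\nabla_A\eta|$ gives $\|\eta\|_4\le c\|(0,\eta)\|_A$ with $c$ independent of $A$. By (1.2), each of the norms $\|\cdot\|_A$ and $\|\cdot\|_{A_0}$ is therefore at most $1+c\|a\|_4$ times the other. So in any gauge in which $a_n$ is bounded in $L^{1,2}$, condition (i) is equivalent to convergence in the fixed norm dual to $\|\cdot\|_{A_0}$.

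The fixed norm cannot be used in an arbitrary gauge. Its lack of invariance is pointed out for the abelian Higgs energy in [PPS, Section 5], and here it would make the statement false. To see this, take the flat torus $(\mathbb R/2\pi\mathbb Z)^4$ with the trivial $Spin^c$-structure, the trivial connection $A_0$ and a parallel spinor $\phi_0$ of length one. Let $(A_n,\phi_n)$ be the transform of $(A_0,\phi_0)$ by $e^{inx_1}$. Then $SW(A_n,\phi_n)$ is constant, and an integration by parts gives
$$|dSW(A_n,\phi_n)(\theta,\eta)|=\tfrac12\,|(e^{-inx_1}\phi_0,\eta)|\le\frac cn\|\eta\|_{1,2}.$$
But any limit $(A,\phi)$ of gauge transforms of this sequence has $|\phi|=1$. By (1.3), $dSW(A,\phi)(0,\phi)\ge\frac12\operatorname{vol}(X)$, so the limit is not critical.
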